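\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\iai}{I\overline{I}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{\bf Bounding QCD-Instanton Rates\\ in Deep Inelastic Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exponent of the instanton-induced cross section in deep inelastic scattering is usually extrapolated to small $x$ with the valley action. We show that causality and unitarity bound this exponent from below, to all orders, in terms of its value at larger $x$. The valley action violates the bound. We also calculate in closed form a timelike contribution which is absent from existing predictions and which dominates at high gluon multiplicity for $x>1/2$.
\end{abstract}

\section{Introduction}

Massless QCD conserves chirality in every order of perturbation theory. The tunnelling events described by instantons~\cite{bpst} change it by $2n_f$ units~\cite{th}. Their rate carries a factor $\exp(-4\pi/\alpha_s)$, which the emission of many gluons partly compensates~\cite{r}. What remains is written as $\exp[-(4\pi/\alpha_s)F]$, where $F$ is the ``holy-grail'' function.

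Building on work by Balitsky and Braun~\cite{bb}, Ringwald and Schrempp~\cite{rs96} estimated this rate for deep inelastic scattering (DIS) at HERA. They identified $F(x')$, a function of the Bjorken variable of the instanton ($I$) subprocess, with the $\iai$-valley action~\cite{valley} for $x'\geq0.2$. Later they reduced the scale dependence and inferred a fiducial region $x'\geq0.35$ from lattice data~\cite{rs98}. H1 has since set limits below the resulting prediction~\cite{h1}. Searches have moved to the LHC~\cite{kks,atlas}, and present calculations still rest on the valley action~\cite{lu}.

The function $F$ itself is known only as an expansion about $x=1$. Its behaviour at smaller $x$ was named in Ref.~\cite{bb} as the main open question. The conjecture $F\geq1/2$~\cite{half} relies on multi-instanton chains, which were argued there to be absent in QCD. A dispersive argument in the energy favours exponential suppression, but gives no value for the exponent~\cite{rush}.

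In this paper we vary the photon virtuality while the final state is held fixed. In terms of
\begin{equation}
\tau(x)=\ln\frac{1+\sqrt x}{1-\sqrt x}\,,
\label{tau}
\end{equation}
we obtain three results.
\begin{enumerate}
\item Suppression at $x_0$ propagates to all $x<x_0$: the exponent can decrease essentially no faster than in proportion to $\tau(x)$ (Sec.~\ref{bound}). Initial-state corrections and multi-instanton effects are included. The bound is sharp up to an explicit factor close to one.
\item Any causal and unitary extrapolation of the known low-energy expansion obeys $F(x)\gtrsim0.42\,\tau(x)$ for $x<0.6$. The valley formula cannot hold throughout $x\geq0.2$ (Sec.~\ref{standard}).
\item The known expansion describes only part of the chirality-violating rate. We calculate a further, timelike part, which for $N$ final gluons is larger by $[x/(1-x)]^{2N}$ up to powers of $N$ (Sec.~\ref{timelike}).
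\end{enumerate}

The tools behind the first result are old. They are the retarded commutator~\cite{ggt}, dispersion relations in the photon mass~\cite{gribov}, and the two-constants theorem~\cite{ransford}, whose relatives underlie the Cerulus--Martin bound~\cite{cm}. We know of no earlier application to the holy-grail function.

\section{Instanton-Induced Cross Sections}

Consider $\gamma^*(q)+{\rm parton}(p)\to X$ with a massless parton. We fix the total momentum $P=p+q=(\sqrt s,\vec 0)$ and the direction $n=(1,0,0,1)$, and set $p=\lambda n$. Then
\begin{equation}
Q^2=-q^2=2\lambda\sqrt s-s\,,\qquad x=\frac{Q^2}{Q^2+s}\,.
\end{equation}
Changing $\lambda$ changes $x$, but leaves the available final states the same.

Let $\varepsilon$ be a real unit vector orthogonal to $P$ and $n$, and let $j^\mu$ be the electromagnetic current. Define
\begin{equation}
W(Q^2)=\frac1{4\pi}\sum_{X}(2\pi)^4\delta^4(P-P_X)\,|M_X(Q^2)|^2\,,\qquad
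M_X=\langle X|\,\varepsilon\cdot j(0)\,|p\rangle\,.
\label{W}
\end{equation}
The sum runs over the chirality-violating final states, with any cuts that do not involve $\lambda$. For real $Q^2>0$, $W$ is their contribution to the parton structure function ${\cal F}_1$. We regard $W$ as the squared norm of a vector $M$ with components $M_X$.

We write $\ell=4\pi/\alpha_s(\sqrt s)$ and let $\ell\to\infty$ at fixed $Q^2/s$. The infrared cutoff is taken below $\sqrt s$ by a power of $\ell$, so that the coupling is weak at all scales involved. Its running then affects only powers of $\ell$. The holy-grail function is
\begin{equation}
F=\liminf_{\ell\to\infty}\left(-\ell^{-1}\ln W\right).
\end{equation}
``$F\geq F_0$ on a set'' will always mean that this holds uniformly on compact subsets.

\subsection{Causality and Unitarity}

We use two properties of the amplitude.
\begin{description}
\item[(A)] The component of $M$ along any fixed normalized final state is analytic in the $Q^2$ plane cut along $Q^2\leq0$.
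\item[(U)] Throughout the cut plane, $W$ does not grow exponentially with $\ell$. That is, $F\geq0$ there.
\end{description}

Property (A) expresses causality. Let ${\cal J}$ be the source current of the incoming parton. Up to polynomials in $\lambda$, the reduction formula gives
\begin{equation}
M_X^{\pm}=\pm i\int d^4z\;e^{-i\lambda\,n\cdot z}\,\theta(\mp z^0)\,
\langle X|\,[\varepsilon\cdot j(0),{\cal J}(z)]\,|0\rangle\,.
\end{equation}
The commutator vanishes outside the light cone, so $\pm n\cdot z\leq0$ on the support of the integrand. Hence $M^+$ is analytic for ${\rm Im}\,\lambda>0$, and $M^-$ for ${\rm Im}\,\lambda<0$.

For real $\lambda$, the difference $M^+-M^-$ is the Fourier transform of the commutator itself. One ordering vanishes, because the on-shell source annihilates the vacuum. The other needs intermediate states of momentum $q$, and there are none for $Q^2>0$. The two functions therefore continue each other across the spacelike axis.

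Property (U) expresses unitarity. On the cut, $M$ describes physical processes with a timelike photon: $\gamma^*+p\to X$ for $-s<Q^2<0$, and $\gamma^*\to X+\bar p$ for $Q^2<-s$. Their rates, smeared in the momenta and summed over all $X$, are ordinary inclusive quantities and are not exponentially large. Restricting the class of states $X$ can only reduce them. A subtracted dispersion relation carries this bound into the cut plane.

These arguments presuppose LSZ reduction and polynomial boundedness in the infrared-regulated theory. Thus (A) and (U) have the usual status of dispersion theory: they are our assumptions, not theorems of QCD. The next subsection uses nothing else.

\subsection{Bound on the Holy-Grail Function}\label{bound}

We map the cut plane onto a half-strip by
\begin{equation}
Q=\sqrt s\,\sinh\frac{\tau+i\theta}{2}\,,\qquad \tau>0\,,\quad|\theta|<\pi\,.
\label{map}
\end{equation}
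At $\theta=0$ this is Eq.~\ref{tau}. In general,
\begin{equation}
\cosh\tau=\frac{|Q^2+s|+|Q^2|}{s}\,,
\label{ellipse}
\end{equation}
so the lines of constant $\tau$ are ellipses in the $Q^2$ plane.

Let $0<x<x_0<1$, $\tau_0=\tau(x_0)$ and $F_0>0$. We find the following.

\medskip\noindent
{\bf (a)} {\em If $F\geq F_0$ on the real interval $[x_0,1)$, then}
\begin{equation}
F(x)\;\geq\;\frac{2F_0}{\pi}\,\arcsin\sqrt{\frac{x\,(1-x_0)}{x_0\,(1-x)}}\;.
\label{bounda}
\end{equation}
{\em If $F\geq F_0$ on any real interval, however short, then $F(x)>0$ for all $0<x<1$.}

\medskip\noindent
{\bf (b)} {\em If $F\geq F_0$ on the ellipse $\tau=\tau_0$, then}
\begin{equation}
F(x)\;\geq\;(1-\eta)\,F_0\,\frac{\tau(x)}{\tau_0}\,,\qquad
\eta=\frac{4}{e^{\pi^2/\tau_0}-1}\,.
\label{boundb}
\end{equation}

\medskip
Both follow from one inequality. Let a closed rectangle $0\leq u\leq L$, $|v|\leq H$ be mapped into the cut plane by an analytic function of $u+iv$. Let $W_0$ be the maximum of $W$ on the side $u=L$, and $B$ its maximum on the other three sides. The harmonic function equal to one on the first side and zero on the others is
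\begin{equation}
w(u,v)=\frac uL-\frac2\pi\sum_{k\geq1}\frac{(-1)^{k+1}}{k}\,
\sin\frac{k\pi u}{L}\;\frac{\cosh(k\pi v/L)}{\cosh(k\pi H/L)}\,.
\end{equation}
It is positive in the interior. Using $|\sin y|\leq|y|$ and $1/\cosh y\leq2e^{-y}$, we have
\begin{equation}
w(u,0)\geq\frac uL\left(1-\frac4{e^{\pi H/L}-1}\right).
\label{wbound}
\end{equation}

Choose an interior point at which $M\neq0$. Let $e$ be the unit vector along $M$ at that point, and set $g=\langle e|M\rangle$. By (A), $g$ is analytic. Moreover $|g|^2\leq W$ everywhere, with equality at the chosen point.

The function $\ln|g|^2-w\ln W_0-(1-w)\ln B$ is subharmonic and bounded above. It is non-positive on the four sides, and hence also inside. At the chosen point this says
\begin{equation}
W\;\leq\;W_0^{\,w}\,B^{\,1-w}\,.
\label{finite}
\end{equation}
Equation~\ref{finite} holds at any value of the coupling. By (U), $\limsup\ell^{-1}\ln B\leq0$. If $F\geq F_0$ on the side $u=L$, it therefore gives $F\geq wF_0$.

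For (b), take the rectangle $\delta\leq\tau\leq\tau_0$, $|\theta|\leq\pi-\delta$ in Eq.~\ref{map}. Apply Eq.~\ref{wbound} and let $\delta\to0$.

For (a), let $Q_0$ correspond to $x_0$, and put $Q=Q_0\sin(u+iv)$ with $\delta\leq u\leq\pi/2$, $|v|\leq H$. Then ${\rm Re}\,Q>0$, so $Q^2$ lies in the cut plane. The side $u=\pi/2$ maps onto the real interval $[Q_0,Q_0\cosh H]$. Letting $H\to\infty$ and $\delta\to0$ gives Eq.~\ref{bounda}.

If the input is known only on $[Q_0,Q_1]$, keep $H$ finite. This gives $F>0$ for $Q<Q_0$. The map $Q=Q_1/\sin(u+iv)$ does the same for $Q>Q_1$. This completes the proof.

\medskip
Apart from the factor $1-\eta$, the bound (b) cannot be improved from (A) and (U). To see this, let $\Phi(\tau)\geq0$ be any bounded, non-decreasing, concave function. Set $K(\sigma)=\sup_\tau[\Phi(\tau)-\sigma\tau]\geq0$, and take a vector with components
\begin{equation}
M_m=e^{-\ell K(m/\ell)/2}\,e^{-m(\tau+i\theta)/2}\,,\qquad m=0,1,2,\ldots
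\end{equation}
along orthonormal states. It is analytic, and its squared norm is at most $1/(1-e^{-\tau})$. Its exponent is $\inf_{\sigma\geq0}[K(\sigma)+\sigma\tau]=\Phi(\tau)$.

Now choose $\Phi=1-6e^{-2\tau}$ for $\tau\geq\tau_0$, and $\Phi=\Phi(\tau_0)\,\tau/\tau_0$ below. This function is concave if $(6+12\tau_0)e^{-2\tau_0}\leq1$, which holds for $x_0\geq1/2$. It matches the low-energy expansion given below and attains Eq.~\ref{boundb} with $\eta=0$.

\subsection{$I$-Subprocess Cross Section and the Valley}\label{standard}

We call ``standard'' the contribution calculated in Refs.~\cite{bb,rs96,rs98}, in which a spacelike quark enters the instanton. To exponential accuracy its subprocess cross section is~\cite{bb,rs98}
\begin{equation}
\int d\rho\,d\bar\rho\,dR\;\exp\left[\sqrt{s'}\,R-Q'\rho-Q'^*\bar\rho-\ell\,S(\xi)\right],
\qquad\xi=\frac{R^2+\rho^2+\bar\rho^2}{\rho\bar\rho}\,,
\label{master}
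\end{equation}
evaluated at the saddle point. Here $s'$ and $Q'^2$ are the squared energy and the virtuality of the subprocess. We have allowed $Q'$ to be complex, so the conjugate amplitude carries $Q'^*$.

Instanton perturbation theory gives $S=1-6/\xi^2+O(\ln\xi/\xi^4)$~\cite{bb,rs98}. Initial-state corrections~\cite{mueller} enter only beyond this accuracy~\cite{bb}.

Write $Q'=\sqrt{s'}\sinh b$ and $\tau'=b+b^*$. Let $\dot S$ denote $dS/d\tau'$ at $\xi=2\cosh\tau'$. The saddle point is
\begin{equation}
\rho=\frac{\ell\dot S}{\sqrt{s'}\cosh b}\,,\qquad
\bar\rho=\frac{\ell\dot S}{\sqrt{s'}\cosh b^*}\,,\qquad
R=\frac{\ell\dot S}{\sqrt{s'}}\,(\tanh b+\tanh b^*)\,.
\end{equation}
Indeed, the identity
\[
\sinh^2\tau'+\cosh^2b+\cosh^2b^*=2\cosh\tau'\cosh b\cosh b^*
\]
shows that $\xi=2\cosh\tau'$ at this point. Furthermore,
\[
\ell\,\partial_RS=\sqrt{s'}\,,\qquad
\ell\,\partial_\rho S=\sqrt{s'}\;\frac{\cosh b^*-\cosh\tau'\cosh b}{\sinh\tau'}=-Q'\,,
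\]
and likewise for $\bar\rho$. The first three terms in the exponent of Eq.~\ref{master} cancel, which leaves $-\ell S$. The standard exponent is thus {\em constant on the ellipses} $\tau'={\rm const}$.

To obtain the structure function one integrates over the momentum $k$ of the current quark, with $P'=P-k$. By Eq.~\ref{ellipse},
\[
\cosh\tau'=|\lambda/\lambda'|+|\lambda/\lambda'-1|\,,\qquad \lambda'=\frac{P'^2}{2n\cdot P'}\,.
\]
The vectors $P'-\lambda'n$ and $k$ are null and future-pointing. Hence $(P-\lambda'n)^2\geq0$, which means $\lambda'\leq\sqrt s/2$.

As a function of $1/\lambda'$, $\cosh\tau'$ is convex with its minimum at zero. Therefore $\tau'\geq\tau$, with equality as $k\to0$. Since $S$ increases with $\tau'$, the structure function has the exponent $S$ at $\xi=2\cosh\tau$ on the whole ellipse.

Any extrapolation of the standard contribution that is to serve as a cross section must obey (A) and (U), so (b) applies to it. Take $x_0=0.6$, where $\tau_0=2.063$ and $\eta=0.034$. The low-energy expansion gives $F_0\simeq1-6e^{-2\tau_0}=0.903$. For orientation, the next term of the valley action would change this by $0.01$. We obtain
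\begin{equation}
F(x)\gtrsim0.42\,\ln\frac{1+\sqrt x}{1-\sqrt x}\qquad(x<0.6)\,.
\label{lowenergy}
\end{equation}
The only approximation here is the truncation of the input at $x_0$. No expansion is made at small $x$.

In our variable the valley action~\cite{valley} reads
\begin{equation}
S_{\rm v}=1-3h-6h^2+3\tau h^2(3+2h)\,,\qquad h=\coth\tau-1=\frac{(1-\sqrt x)^2}{2\sqrt x}\,.
\end{equation}
At small $x$ it behaves as $S_{\rm v}=\frac{24}5x+O(x^{3/2})$. However, Eq.~\ref{bounda} requires $F\geq{\rm const}\cdot\sqrt x$. Thus {\em no amplitude obeying (A) and (U) has the valley action as its exponent for all $x$}. This conclusion needs only real $Q^2$.

The bound (b) locates the failure more closely. At $x_0=1/4$ we have $\tau_0=\ln3$, $\eta=5\cdot10^{-4}$ and $S_{\rm v}=\frac{21}{32}\ln3-\frac18=0.5960$. If the valley formula is correct on that ellipse, then $F(x)\geq0.542\,\tau(x)$ for $x<1/4$. Table~\ref{t1} shows that $S_{\rm v}$ violates this already at $x=0.2$. The violation is small there and grows quickly.

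\begin{table}[ht]
\begin{center}
\begin{tabular}{l|cccccc}
$x$ & 0.35 & 0.25 & 0.20 & 0.10 & 0.05 & 0.01\\ \hline
$\tau(x)$ & 1.360 & 1.099 & 0.962 & 0.655 & 0.455 & 0.201\\
valley action $S_{\rm v}$ & 0.724 & 0.596 & 0.516 & 0.312 & 0.177 & 0.042\\
bound, low-energy input & 0.57 & 0.46 & 0.40 & 0.28 & 0.19 & 0.08\\
bound, valley input at $1/4$ & -- & 0.595 & 0.522 & 0.355 & 0.247 & 0.109
\end{tabular}
\caption{\label{t1}The valley action and the lower bounds $0.42\,\tau$ and $0.542\,\tau$.}
\end{center}
\end{table}

\section{Final States from a Timelike Quark}\label{timelike}

The statements (a) and (b) hold for the complete chirality-violating rate. It is natural to ask whether the standard expansion supplies their input $F_0$ in that case too. It does not, because the struck parton can enter the instanton {\em after} absorbing the photon.

Balitsky and Braun noticed additional terms with $R\sim\rho$ in the quark structure function and left them open~\cite{bb}. Instanton effects at timelike momenta are also known from $\tau$ decay~\cite{bbb}. Here we calculate the corresponding multi-gluon rate in DIS.

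\subsection{$N$-Gluon Cross Section}

Consider
\[
\gamma^*+{\rm q}\to(2n_f-1)\ \mbox{quarks and antiquarks}+N\ \mbox{gluons}
\]
in leading order of instanton perturbation theory. Fix $x>1/2$ and $0<y_0<1-s/Q^2$. We require every outgoing quark and antiquark to have $y\equiv2k^0/\sqrt s\leq y_0$, which removes the collinear singularities. For large $N$ we find
\begin{equation}
{\cal F}_{1\,\rm q}^{(N)}=\frac{e_{\rm q}^2}{2}\,\frac{{\cal P}_N(s)}{1-x}\,
\left[1+O(N^cr^N)\right],\qquad r<1\,.
\label{FN}
\end{equation}
Here and below $c$ denotes constants independent of $N$, and
\begin{align}
{\cal P}_N={}&\frac{\pi^4}{24}\,4^{n_f}d^{\,2}\left(\frac\ell2\right)^{12}e^{-\ell}
\left(\frac{4\mu^2}{s}\right)^{\beta_0}\frac{\ell^NG_N}{N!}\,
\frac{\Gamma(a)^2\,\Gamma(a+1)^2}{\Gamma(\gamma+1)\,\Gamma(\gamma-1)}\,,\label{PN}\\
G_N={}&\int_{SU(3)}dU\;|\tr O|^{2n_f}\left(2|\tr O|^2-\tr OO^\dagger\right)^N.\nonumber
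\end{align}
We have set $\gamma=2N+3n_f-2$, $2a=\gamma+\beta_0-2$ and $\beta_0=11-\frac23n_f$. The matrix $O$ is the upper left $2\times2$ block of $U$. The constant $d$ is defined by the one-loop instanton density $d\,(\ell/2)^6e^{-\ell/2}(\rho\mu)^{\beta_0}\rho^{-5}$, with $\ell$ evaluated at $\mu\sim\sqrt s$. The quantity ${\cal P}_N$ is the probability, per unit of $\ln s$, that the struck quark decays through an instanton.

\paragraph{The amplitude.}
We use the building blocks of Moch, Ringwald and Schrempp~\cite{mrs}, Eqs.~(44)--(55) there. In their notation a four-vector $v$ stands for $v\cdot\sigma$, and $\bar v$ for $v\cdot\bar\sigma$. Each on-shell quark line with Weyl spinor $\chi$ contributes $2\pi\rho^{3/2}U\epsilon\chi$, or the conjugate colour structure. Each gluon of momentum $k$ contributes $(2\pi^2\rho^2/g_s)\,\tr[\lambda^AU\varepsilon_g\bar kU^\dagger]$, where $\lambda^A$ is a Gell-Mann matrix.

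Attaching the photon to a line with outgoing momentum $k$ replaces $\chi$ by $e_{\rm q}V\bar\varepsilon\chi$, up to a phase. With $t=(q-k)^2$ and $f(z)=zK_1(z)$,
\begin{equation}
V=\left[\frac{q-k}{-t}+\frac{k}{2q\cdot k}\right]f(\rho\sqrt{-t})-\frac{k}{2q\cdot k}\,f(\rho Q)\,.
\label{V}
\end{equation}

For the incoming quark, $k=-p$ and $t=s$. Since $\varepsilon\cdot p=0$, the Weyl equation gives $p\,\bar\varepsilon\chi=0$. All terms proportional to $p$ drop out, and
\begin{equation}
V\bar\varepsilon\chi=\psi\,f(\rho\sqrt{-s-i0})\,,\qquad
\psi=-\frac{P\bar\varepsilon\chi}{s}\,,\qquad
\psi^\dagger\bar P\psi=\frac{Q^2+s}{s}\,.
\end{equation}
This form factor depends on $s$ alone. The size integral is
\begin{equation}
\int_0^\infty d\rho\,\rho^{2a-1}f(\rho\sqrt{-t})=2^{2a-1}\,\Gamma(a)\,\Gamma(a+1)\,(-t)^{-a}\,,
\label{size}
\end{equation}
continued to $t=s+i0$. In that case the integrand oscillates as $e^{i\rho\sqrt s}$. A smooth cutoff at $\rho_{\max}$ changes the result by less than any power of $1/(\sqrt s\rho_{\max})$, so this term is insensitive to large instantons.

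\paragraph{The sum over final states.}
We first square the timelike term alone, without the cut on $y$. Integrating with $\int d^4P\,e^{-P^0T}/(2\pi)^4$ factorizes the phase space. Let $O$ be the block of the relative orientation of the amplitude and its conjugate.

Write $O=O_0+\vec O\cdot\vec\sigma$. A gluon with direction $\hat k$ carries the orientation factor $(O_0+\vec O\cdot\hat k)(O_0-\vec O\cdot\hat k)^*$, and a quark carries $O_0\pm\vec O\cdot\hat k$. With the powers of $\rho$ removed, the one-particle integrals are
\begin{equation}
\mbox{gluon: }\ \frac{\ell\,(2|\tr O|^2-\tr OO^\dagger)}{T^4}\,,\qquad
\mbox{quark: }\ \frac{2\,\tr O}{T^3}\,,
\label{one}
\end{equation}
and the complex conjugate for an antiquark. The first expression is the familiar dipole interaction.

The measure is invariant under conjugation of $O$ by $SU(2)$. The colour-averaged incoming line therefore gives $(2\pi)^2(\tr O)^*\psi^\dagger\psi/6$. By Lorentz covariance, the phase-space integral has the form $\psi^\dagger\bar P\psi\,\Sigma(s)$. Collecting the factors,
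\begin{equation}
\int\frac{d^4P}{(2\pi)^4}\,e^{-P^0T}P^0\,\Sigma(P^2)=\frac{C}{T^{2\gamma+1}}\,,\qquad
C=\frac{\pi^2}3\,4^{n_f}\,\frac{\ell^NG_N}{N!}\,.
\end{equation}
On the forward cone,
\[
\int d^4P\,e^{-P^0T}P^0(P^2)^{\gamma-2}=\pi\,4^\gamma\,\Gamma(\gamma+1)\,\Gamma(\gamma-1)\,T^{-2\gamma-1}\,.
\]
Hence
\begin{equation}
\Sigma(s)=\frac{16\pi^3\,C\,s^{\gamma-2}}{4^\gamma\,\Gamma(\gamma+1)\,\Gamma(\gamma-1)}\,.
\label{Sigma}
\end{equation}
Multiplying by the squared size integral and the constant factors of the density, and using Eq.~\ref{W}, gives the leading term of Eq.~\ref{FN}.

The base $2|\tr O|^2-\tr OO^\dagger$ lies in $[-2,6]$. It is smooth and equals 6 at $U=1$. A ball of radius $N^{-1/2}$ about this point shows that
\begin{equation}
{\rm const}\cdot N^{-4}\,6^N\leq G_N\leq4^{n_f}6^N
\label{GN}
\end{equation}
for large $N$.

\paragraph{The remaining terms.}
If the photon couples to an outgoing line, then $-t=Q^2+2q\cdot k\geq(1-y)Q^2$. After the size integration, Eq.~\ref{V} becomes proportional to
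\begin{equation}
(q-k)\,(-t)^{-a-1}+k\,\frac{(-t)^{-a}-(Q^2)^{-a}}{-t-Q^2}\,.
\end{equation}
By the mean value theorem, for $y\leq y_0$ this is smaller than the timelike vertex $P(-s)^{-a-1}$ by a factor $O(a\,r_1^a)$, where $r_1=s/[(1-y_0)Q^2]<1$.

To turn this into a bound on the rate, apply the triangle inequality to the integral over $U$. This sets $O=1$ in the gluon factors and makes them positive.

At fixed quark momenta, let the gluons have total energy $E$. Their phase-space integral is $e^{ET}(6\ell/T^4)^N/N!$ times the probability density of a sum of $N$ independent momenta, up to a factor $(2\pi)^4$. This density cannot exceed the maximal density for two of the momenta, which is ${\rm const}\cdot T^4$. The choice $T=4N/E$ then bounds the integral by
\begin{equation}
N^c\,\frac{(6\ell)^N}{N!}\,\frac{E^{4N-4}}{(4N)!}\,.
\end{equation}
At $E=\sqrt s$ this agrees with Eq.~\ref{Sigma} up to a power of $N$, by Eq.~\ref{GN}. The remaining terms, including their interference with the timelike one, are therefore of relative size $O(N^cr_1^N)$.

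Finally, events removed by the cut have $E\leq(1-y_0/2)\sqrt s$. The same estimate shows that they make up a fraction $O(N^c(1-y_0/2)^{4N})$ of the timelike term. This proves Eq.~\ref{FN}.

\subsection{Consequences for the Total Rate}

Stirling's formula and Eq.~\ref{GN} give
\begin{equation}
{\cal P}_N=N^{O(1)}\,\ell^{12}\,e^{-\ell}\,\frac{(3\ell/8)^N}{N!}\,.
\label{largeN}
\end{equation}
In the standard contribution, Eq.~\ref{size} is evaluated at $-t\simeq Q^2$ instead. This multiplies the rate by $(s/Q^2)^{2N}=[(1-x)/x]^{2N}$. Summing over $N$ then gives the known factor $\exp[(3\ell/8)(1-x)^2/x^2]$~\cite{bb}, which checks the normalization of the exponent. For $x>1/2$ the standard term is thus exponentially smaller in $N$ than the timelike one.

So far $\alpha_s\to0$ has been taken at fixed $N$. One further step needs an assumption that we do not prove. It is that higher orders multiply the $N$-gluon rate by $\exp[O(\alpha_sN^2)]$, as is also assumed in the usual low-energy expansion~\cite{rush}.

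With this assumption we may put $N=\nu\ell$, with $\nu$ small and fixed. Other final states only add to the rate. Equation~\ref{largeN} then gives
\begin{equation}
F(x)\;\leq\;1-\nu\ln\frac{3e}{8\nu}+O(\nu^2)\qquad(1/2<x<1)\,.
\label{upper}
\end{equation}
The right-hand side is less than one and, in this order, independent of $x$. The customary normalization $F(1)=1$ therefore applies to the standard contribution, but not to the full rate on a quark. A gluon target inherits the timelike term through ${\rm g}\to{\rm q\bar q}$, at the cost of powers of $\alpha_s$.

Two limitations remain. First, we have not calculated the input $F_0$ for the full rate, since that requires the timelike term at $\nu=O(1)$. For the full rate, Eqs.~\ref{bounda} and~\ref{boundb} bound the exponent at small $x$ relative to this unknown number. The numerical bounds of Table~\ref{t1} refer to the standard contribution. Second, at HERA couplings the powers of $\ell$ and $N$ are numerically important, so these results on exponents do not by themselves give a new value for the HERA cross section.

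\end{document}
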